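# OPTIMAL CONSTANTS IN MOMENT INEQUALITIES FOR FUNCTIONS OF INDEPENDENT RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

Boucheron, Bousquet, Lugosi and Massart proved that a function $Z$ of independent random variables satisfies $\|(Z-\mathbb EZ)_+\|_q^2\le 2\kappa q\|V^+\|_{q/2}$ for all $q\ge2$, where $V^+$ is the one-sided Efron–Stein variance and $2\kappa=2.54\ldots$. We show that the best constant that can replace $2\kappa$ is $\theta=0.5854\ldots$, the squared maximum of a Dawson integral. More precisely, the best constant in $\mathbb E(Z-\mathbb EZ)_+^q\le C\,\mathbb E(V^+)^{q/2}$ is asymptotic to $\sqrt{2\pi}\,(\theta(q-1))^{(q-1)/2}$ as $q\to\infty$. We also extend the inequality to all $q\ge1$ and show that the best constant is exactly $1$ for $3/2\le q\le2$.

**1. Introduction.** The Efron–Stein inequality bounds the variance of a function of independent random variables by the effect of resampling one variable at a time. Boucheron, Bousquet, Lugosi and Massart [5] extended it to all moments of order $q\ge2$. Their inequality is a standard tool for empirical processes, chaos and polynomials of independent variables (see [7], Chapter 15). Its growth in $q$ is of the right order, and this paper is concerned with its constant.

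Adamczak, Polaczyk and Strzelecki [1] carried the argument of [5] over to all measures satisfying a modified logarithmic Sobolev inequality. We know of no improvement of the constant for general product measures. For the Gaussian measure, where $V^+$ becomes a squared gradient, Aida and Stroock [2] obtained $q-1$ in place of $2\kappa q$. We obtain $\theta q$ for every product measure.

Moments of order $q<2$ are not treated in [5]. They have been studied mainly on discrete cubes; see Talagrand [16], Bobkov and Götze [4], Ben Efraim and Lust-Piquard [3] and Ivanisvili, Nazarov and Volberg [10]. Han and Wang [9] recently found the sharp $L^1$ Poincaré constant of the symmetric cube, together with related bounds for products of Poisson measures.

As in [5], we start from the tensorization of $\phi$-entropies due to Latała and Oleszkiewicz [13]. We then make two changes. First, we replace symmetrization by a truncation argument, which gives a $\phi$-Sobolev inequality with the Gaussian constant. Second, instead of using induction on $q$, we fix $q$ and derive a differential inequality for $b\mapsto\|(Z+b)_+\|_q$. Such shifted moments are familiar from comparison inequalities [15], and their Legendre transform, used in Section 5, is the risk measure of [12].

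Section 2 states the results. Section 3 proves the $\phi$-Sobolev inequality, and Section 4 applies it to shifted moments. The results for $q\ge2$ are proved in Section 5, and Section 6 deals with small $q$. Two computations are deferred to the Appendix.

## 2. Main results.

2.1. *Notation.* Let $X_1,\dots,X_n$ be independent, and let $Z=F(X_1,\dots,X_n)$ be integrable. Write $Z_i'$ for the value of $F$ when $X_i$ is replaced by an independent copy $X_i'$, and put
$$V^\pm=\sum_{i=1}^n\mathbb E\big[(Z-Z_i')_\pm^2\mid X_1,\dots,X_n\big].$$
We write $V^+(W)$ for the same quantity formed from another function $W$ of the $X_i$. If each $Z_i$ is a function of the variables other than $X_i$, we put $V=\sum_i(Z-Z_i)^2$.

For $q\ge1$, let $C_q$ be the smallest constant such that
$$\|(Z-\mathbb EZ)_+\|_q\le C_q\|\sqrt{V^+}\|_q$$
for all $n$, all distributions of the $X_i$ and all $Z$. Define
$$D(y)=e^{-y^2/2}\int_0^ye^{s^2/2}\,ds,\qquad \theta=\max_{y>0}D(y)^2=0.5854\ldots,\qquad \Psi(x)=\sum_{k\ge1}\frac{x^k}{k!\,(2k-1)}.$$
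We have $D'(y)=1-yD(y)=e^{-y^2/2}(1-\Psi(y^2/2))$. Hence $D$ has a unique maximizer $y_*>0$, and
$$D(y_*)=1/y_*=\sqrt\theta,\qquad D''(y_*)=-\sqrt\theta,\qquad \Psi(1/(2\theta))=1.$$
The first three terms of the series show that $\Psi(6/7)>1$. Thus $\theta>7/12$, that is, $1-\theta<5\theta/7$.

2.2. *Basic theorems.* Theorem 2 of [5] states that $C_q^2\le2\kappa(q-1)$ for $q\ge2$, with $\kappa=\sqrt e/(2(\sqrt e-1))$, and gives a slightly smaller constant for finite $q$. Theorem 3 of [5] is the analogous bound $\kappa q\|V\|_{q/2}$. Our first result gives the optimal form of both.

THEOREM 1. *For every real $q\ge2$,*
$$\|(Z-\mathbb EZ)_+\|_q\le\sqrt{\theta q\|V^+\|_{q/2}},\qquad \|(Z-\mathbb EZ)_-\|_q\le\sqrt{\theta q\|V^-\|_{q/2}}.$$
*If $Z_i\le Z$ for all $i$, then also $\|(Z-\mathbb EZ)_+\|_q\le\sqrt{\theta q\|V\|_{q/2}}$. In none of these three inequalities can $\theta$ be replaced by a smaller constant. Moreover, $C_q^2\le1+\theta(q-1-2/q)$.*

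The last bound is exact at $q=2$. For large $q$ we can determine the best constant even after raising both sides to the power $q$.

THEOREM 2. *As $q\to\infty$,*
$$C_q^q=(1+o(1))\sqrt{2\pi}\,\big(\theta(q-1)\big)^{(q-1)/2}.$$
*Equivalently, $C_q^2=\theta\big(q-\log q+\log\frac{2\pi}{e\theta}\big)+o(1)$.*

The inequality also holds below $q=2$, and there we find the exact constant on an interval.

THEOREM 3. *For $3/2\le q\le2$,*
$$\mathbb E(Z-\mathbb EZ)_+^q\le\mathbb E(V^+)^{q/2},$$
*and $C_q=1$. For $1\le q\le3/2$, one has $1\le C_q\le(\pi/2)^{3/q-2}$. For $q\ge3$, one has $C_q>1$.*

REMARK. We do not determine $C_q$ for an individual $q>2$ or $q<3/2$. The extremal examples change with $q$. They are indicators of rare events in Theorem 3, and nonlinear functions of a nearly Gaussian sum in Theorem 2.

2.3. *Corollaries.* Suppose that $V^+\le c$. It is shown in [6] that $\mathbb Ee^{s(Z-\mathbb EZ)}\le e^{s^2c}$, and Theorem 1 of [5] gives $\|(Z-\mathbb EZ)_+\|_q\le\sqrt{Kqc}$ with $K=0.93\ldots$. The exponent $s^2c/2$ was known under the stronger hypothesis $V\le c$ with $Z_i\le Z$ ([7], Theorem 6.7).

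COROLLARY 1. *If $V^+\le c$, then for all $s>0$ and $q\ge1$,*
$$\mathbb Ee^{s(Z-\mathbb EZ)}\le e^{s^2c/2},\qquad\|(Z-\mathbb EZ)_+\|_q\le\sqrt{qc/e}.$$
*The constants $1/2$ and $1/e$ are optimal.*

The next statement sharpens the upper deviation bound in Corollary 3 of [5].

COROLLARY 2. *Let $q\ge2$ and $0\le Z\in L^q$. If $V^+\le YZ$ for some random variable $Y\ge0$, then*
$$\|(Z-\mathbb EZ)_+\|_q\le\sqrt{\theta q\|Y\|_q\mathbb EZ}+\theta q\|Y\|_q.$$

A nondecreasing $1$-Lipschitz transformation of $Z$ does not increase $V^+$. By truncation and Fatou's lemma, it therefore suffices to prove the upper bounds in Theorems 1–3 and Corollary 1 for bounded $Z$. We assume boundedness in their proofs.

**3. A sharp $\phi$-Sobolev inequality.** Let $\mathbb E_i$ denote integration in $X_i$ alone. We use the tensorization inequality of [13] (see also [5], Section 3.1): for $1<p\le2$ and bounded $Y\ge0$,
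$$\mathbb EY^p-(\mathbb EY)^p\le\sum_i\mathbb E\big[\mathbb E_iY^p-(\mathbb E_iY)^p\big].\tag{3.1}$$

LEMMA 1. *Let $W\ge0$ be a bounded function of $X_1,\dots,X_n$, let $t\ge2$ and $0<\delta\le1$, and put $H=\|W\|_t^t-\|W\|_{t-\delta}^t$.*

(i) *If $\delta\ge2/t$, then $H\le\frac{t\delta}2\mathbb E[V^+(W)W^{t-2}]$.*

(ii) *If $t\ge4$, then $H\le\frac{t\delta}2\mathbb E[V^+(W)W^{t-2}]+2^t\,\mathbb E[V^+(W)^{t/2}]$.*

Lemma 3 of [5] has $(t-\delta)\delta$ in place of $t\delta/2$, and requires $\delta\ge1$.

PROOF. Apply (3.1) to $Y=W^{t-\delta}$ with $p=t/(t-\delta)$. Since $\sum_ia_i^{t/2}\le(\sum_ia_i)^{t/2}$ for $a_i\ge0$, it is enough to treat $n=1$. In that case $V^+(W)=\varphi(W)$, where $\varphi(s)=\mathbb E(s-W)_+^2$. Put $u=u(s)=\mathbb E(1-W/s)_+\in[0,1]$. Then
$$\varphi'(s)=2su,\qquad\varphi(s)\ge s^2u^2,\qquad\|W\wedge s\|_{t-\delta}\ge\mathbb E[W\wedge s]=s(1-u).$$

Let $H(s)$ be the value of $H$ for $W\wedge s$. This function is absolutely continuous, vanishes at $0$, and satisfies almost everywhere
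$$H'(s)=t\,\mathbb P\{W>s\}\big(s^{t-1}-s^{t-\delta-1}\|W\wedge s\|_{t-\delta}^\delta\big).$$
Writing $\nu(ds)=ts^{t-1}\mathbb P\{W>s\}\,ds$, we obtain
$$H\le\int\big(1-(1-u)^\delta\big)\,d\nu.$$
Now use $\mathbb Eg(W)=\int_0^\infty g'(s)\mathbb P\{W>s\}\,ds$ for $g=s^{t-2}\varphi$ and for $g=\varphi^{t/2}$. This gives
$$\frac{t\delta}2\mathbb E[\varphi(W)W^{t-2}]\ge\int\delta\Big(u+\frac{t-2}2u^2\Big)d\nu,\qquad\mathbb E\varphi(W)^{t/2}\ge\int u^{t-1}\,d\nu.$$

The power series of $1-(1-u)^\delta$ starts with $\delta u$ and has nonnegative coefficients with sum $1$. Hence $1-(1-u)^\delta\le\delta u+(1-\delta)u^2$. If $\delta\ge2/t$, then $1-\delta\le\delta(t-2)/2$, which proves (i).

For (ii), bound $1-(1-u)^\delta$ by $-\delta\log(1-u)\le\delta(u+u^2)$ when $u\le1/2$, and by $(2u)^{t-1}$ when $u>1/2$. □

**4. Shifted moments.** In this section and in the proofs of the upper bounds in Theorems 1 and 2, we take $q\ge2$ and a nonconstant bounded $Z$, normalized so that
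$$\mathbb EZ=0,\qquad\|V^+\|_{q/2}\le1.$$
For $b\ge0$, put $W=(Z+b)_+$ and $m=m(b)=\|W\|_q$. We have $V^+(W)\le V^+$, and our goal is to bound $m(0)$.

The function $m$ is positive, increasing, convex and continuously differentiable. Also $m(b)\ge b$, and $m(b)-b\to0$ as $b\to\infty$. Define $\lambda=\lambda(b)\ge0$ by
$$e^{-\lambda}=m'(b)=\mathbb E(W/m)^{q-1},$$
and write $v=m^{-2}$ and $\ell(v)=-\log(1-v)$.

LEMMA 2. *If $v<1$, then $2\lambda\le(q-2/q)\ell(v)$. If $q\ge9/2$ and $v\le2/q$, then $2\lambda\le(q-1/2)\ell(v)$.*

PROOF. The function $\Lambda(r)=\log\mathbb E(W/m)^r$ is convex, with $\Lambda(q)=0$ and $\Lambda(q-1)=-\lambda$. By Hölder's inequality, $\mathbb E[V^+W^{q-2}]\le m^{q-2}$. Hence Lemma 1(i) with $t=q$ and $\delta=2/q$ gives $-\Lambda(q-\delta)\le(1-\delta/q)\ell(v)$. Since $-\Lambda(q-r)/r$ is nonincreasing in $r$,
$$-\Lambda(q-r)\le\frac r2\Big(q-\frac2q\Big)\ell(v),\qquad\frac2q\le r\le1.\tag{4.1}$$
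Taking $r=1$ proves the first assertion. The second needs one more application of Lemma 1, and is proved in Appendix A.1. □

The next lemma plays the role of the Herbst argument.

LEMMA 3. *Let $Q\ge1$ and $c,v_0\in(0,1]$ satisfy*
$$Q(1-c)^2\le(Q-1)c^2(1-v_0).\tag{4.2}$$
*Suppose that $m(0)^{-2}<v_0$ and that $2\lambda\le Q\ell(v)$ for all $b\ge0$. Then*
$$m(0)^2\le\theta Q+(1-\theta)c.$$

PROOF. The function $\ell(cv)+(Q-c)v/(1-cv)-Q\ell(v)$ vanishes at $0$. Its derivative is
$$\frac{v\,[(Q-1)c^2(1-v)-Q(1-c)^2]}{(1-cv)^2(1-v)},$$
so by (4.2) the function is nonnegative on $[0,v_0)$. Consequently $w(b)=\sqrt{m(b)^2-c}$ satisfies
$$w'=e^{-\lambda+\ell(cv)/2}\ge\exp\Big(-\frac{Q-c}{2w^2}\Big).$$
Thus $b\le\int_{w(0)}^{w(b)}e^{(Q-c)/(2x^2)}dx$. Subtract $w(b)-w(0)$ and let $b\to\infty$. Since $w(b)-b\to0$, we get
$$w(0)\le\int_{w(0)}^\infty\big(e^{(Q-c)/(2x^2)}-1\big)\,dx=w(0)\,\Psi\Big(\frac{Q-c}{2w(0)^2}\Big).$$
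As $\Psi$ is increasing and $\Psi(1/(2\theta))=1$, this gives $w(0)^2\le\theta(Q-c)$. □

## 5. Proof of the main theorems.

PROOF OF THEOREM 1. Apply Lemmas 2 and 3 with $Q=q-2/q$ and $c=v_0=1$. Either $m(0)\le1$ or Lemma 3 applies, and in both cases
$$m(0)^2\le1+\theta(q-1-2/q).$$
For $q\le14/5$ the right-hand side is at most $\theta q$, because $1-\theta<5\theta/7\le2\theta/q$.

Now let $q>14/5$, and suppose that $m(0)^2>\theta q$. Put
$$\gamma=\max(2/q,\,4/9),\qquad Q=q-\gamma,\qquad c=7\gamma/5,\qquad v_0=12/(7q).$$
Then $v<v_0$ for all $b\ge0$, and Lemma 2 gives $2\lambda\le Q\ell(v)$. Condition (4.2) reads
$$\frac Q{Q-1}\Big(\frac1c-1\Big)^2+\frac{12}{7q}\le1.$$

For $q\le4$ we have $Q>2$, so the left-hand side is at most $2(5q/14-1)^2+12/(7q)$. This function is convex, and its values at $14/5$ and $4$ are $30/49$ and $39/49$. For $q\ge4$ we have $Q\ge7/2$ and $c\ge28/45$, so the left-hand side is at most $\frac75(\frac{17}{28})^2+\frac37<1$.

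Lemma 3 therefore gives $m(0)^2\le\theta q-\theta\gamma+\frac75(1-\theta)\gamma\le\theta q$, a contradiction. This proves the first inequality, and the second follows by applying it to $-Z$. If $Z_i\le Z$, then also $Z_i\le Z_i'$ almost surely. Hence $V^+\le V$, which gives the third.

The optimality of $\theta$ follows from the examples constructed next. □

PROOF OF THE LOWER BOUND IN THEOREM 2. Put $N=q-1$, $K=\log q$, $L=y_*\sqrt N+K$ and
$$f(x)=\int_0^xe^{s^2/(2N)}\mathbb 1_{[-K,L]}(s)\,ds.$$
Let $g$ be a standard Gaussian variable. As $q\to\infty$,
$$\mathbb Ef'(g)^q=\frac1{\sqrt{2\pi}}\int_{-K}^Le^{x^2/(2N)}dx=(1+o(1))\sqrt{\frac{\theta N}{2\pi}}\;e^{y_*^2/2}.$$

The function $f$ is odd on $[-K,K]$ and is $O(\sqrt q)$ everywhere, so $\mathbb Ef(g)=o(q^{-1/2})$. For $x=y_*\sqrt N+u$ with $|u|\le K$, we have $f(x)=\sqrt Ne^{x^2/(2N)}D(x/\sqrt N)$. Expanding $D$ at $y_*$ gives, uniformly in $u$,
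$$(f(x)-\mathbb Ef(g))^qe^{-x^2/2}=(1+o(1))(\theta N)^{q/2}e^{y_*^2/2}e^{-u^2/2}.$$
Integrating over $|u|\le K$, we find
$$\frac{\mathbb E(f(g)-\mathbb Ef(g))_+^q}{\mathbb Ef'(g)^q}\ge(1-o(1))\sqrt{2\pi}\,(\theta N)^{(q-1)/2}.\tag{5.1}$$

Now fix $q$, and let the $X_i$ be Bernoulli with parameter $\beta$. Put $\varepsilon=(n\beta(1-\beta))^{-1/2}$, $S=\varepsilon\sum_i(X_i-\beta)$ and $Z=f(S)$. Let $Z_i$ be the value of $Z$ when $X_i$ is set to $0$. Then $Z_i\le Z$ and
$$V^+=(1-\beta)V=\frac{\sum_iX_i}{n\beta}\Big(\frac{f(S)-f(S-\varepsilon)}\varepsilon\Big)^2.$$
As $n\to\infty$, the variables $Z$ and $V^+$ are uniformly bounded and converge in law to $f(g)$ and $f'(g)^2$. Hence $C_q^q$ is at least the ratio in (5.1). Letting $\beta\to0$ afterwards gives the same lower bound for the inequality with $V$. □

The proof of Theorem 1 applies Hölder's inequality separately for each shift $b$. Different shifts depend on different ranges of values of $Z$, however, and the mass of $(V^+)^{q/2}$ must be shared among these ranges. The next proof measures this effect.

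PROOF OF THE UPPER BOUND IN THEOREM 2. All error terms refer to $q\to\infty$ and are uniform in the other parameters. Since $\theta>1/2$, we may assume that $m(0)^2\ge q/2$. Lemma 2 then gives $y_0:=\sqrt{2\lambda(0)}\le2$.

*Step 1: Legendre transform.* The function $\lambda(b)$ is continuous and nonincreasing, and tends to $0$. For $0<y\le y_0$, let $b_y$ be the smallest $b\ge0$ with $\lambda(b)=y^2/2$. Put $m_y=m(b_y)$, which is nonincreasing in $y$, and
$$\zeta(y)=\min_{b\ge0}\{e^{y^2/2}m(b)-b\}=e^{y^2/2}m_y-b_y,\qquad\xi(y)=\frac{y\,m_y}{\sqrt q}.$$
As a function of $e^{y^2/2}$, $\zeta$ is concave with supergradient $m_y$. Hence it is locally absolutely continuous, and almost everywhere
$$\zeta'(y)=ye^{y^2/2}m_y=\sqrt q\,e^{y^2/2}\xi(y).$$
Moreover, $\zeta(0+)=\inf_b(m(b)-b)=0$ and $\zeta(y_0)=e^{y_0^2/2}m(0)$. Therefore
$$m(0)=\sqrt q\,e^{-y_0^2/2}\int_0^{y_0}e^{y^2/2}\xi(y)\,dy.$$
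With $p=q/(q-1)$, we have $e^{-py_0^2/2}\int_0^{y_0}e^{py^2/2}dy\le\sqrt{\theta/p}$. Hölder's inequality now gives
$$m(0)^q\le\sqrt q\,\big(\theta(q-1)\big)^{(q-1)/2}\int_0^{y_0}\xi^q\,dy.$$
Let $G=\{y\in(0,y_0):\xi(y)\ge1-q^{-1/2}\}$. Outside $G$ we have $\xi^q\le e^{-\sqrt q}$. It remains to prove that
$$\int_G\xi^q\,dy\le(1+o(1))\sqrt{2\pi/q}.\tag{5.2}$$

*Step 2: a localized bound on $\xi$.* Put $\delta=q^{-2}$ and
$$j(r)=\frac{1-r^{-\delta}}\delta+\frac1r-1,\qquad r>0.$$
Then $j(1)=0$ and $j'(r)=r^{-2}(r^{1-\delta}-1)$. So $j$ is nonnegative and monotone on each side of $1$. Define
$$r_y(z)=1+\frac{z-\zeta(y)}{e^{y^2/2}m_y},\qquad\chi_y(z)=\Big(1+\frac{2j(r_y(z))}{y^2}\Big)^{-(q-2)/2},$$
with $\chi_y(z)=0$ if $r_y(z)\le0$.

Fix $y\in G$ and take $b=b_y$, so that $\lambda=y^2/2$. Let $\mathbb E_*$ denote expectation with density $(W/m)^q$. On $\{W>0\}$, the variable $R=r_y(Z)$ equals $e^{-\lambda}W/m$. Thus $\mathbb E_*R^{-1}=1$, and $\mathbb E_*R^{-\delta}=1-\delta\,\mathbb E_*j(R)$. Put $A=\mathbb E_*[1+j(R)/\lambda]\ge1$. Since $\mathbb E(W/m)^{q-\delta}\le1$,
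$$1-\|W/m\|_{q-\delta}^q\ge1-\mathbb E(W/m)^{q-\delta}=1-e^{-\delta\lambda}\mathbb E_*R^{-\delta}\ge\delta e^{-\delta\lambda}\lambda A.$$
Lemma 1(ii) therefore gives
$$\delta e^{-\delta\lambda}\lambda A\le\frac{q\delta}{2m^q}\mathbb E[V^+W^{q-2}]+(2/m)^q.$$

Because $y\in G$ and $y\le2$, the last term is at most $(4y/\sqrt q)^q\le y^2(8/\sqrt q)^q$, which is $O(\delta\lambda q^{-2})$. By Hölder's inequality,
$$\mathbb E[V^+W^{q-2}]\le\big(\mathbb E[(V^+)^{q/2}\chi_y(Z)]\big)^{2/q}(m^qA)^{1-2/q}.$$
Use $A^{1-2/q}\le A$, cancel $A$, and recall that $\xi^2=2\lambda m^2/q$. The relative error is $O(q^{-2})$, so after taking the power $q/2$ we obtain
$$\xi(y)^q\le(1+o(1))\,\mathbb E[(V^+)^{q/2}\chi_y(Z)].\tag{5.3}$$
In particular, $\xi=1+o(1)$ on $G$.

*Step 3: integration in $y$.* Fix $z\in\mathbb R$, and let $G_z=\{y\in G:|z-\zeta(y)|\le\log q\}$. For $y\in G$,
$$r_y(z)-1=(1+o(1))\,\frac{y(z-\zeta(y))}{\sqrt q\,e^{y^2/2}}.$$
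We have $j(r)=(1+o(1))(r-1)^2/2$ when $r-1=o(1)$. It follows that on $G_z$,
$$\chi_y(z)=\exp\Big(-(1+o(1))\frac{(z-\zeta(y))^2}{2e^{y^2}}\Big).$$
By the monotonicity of $j$, on $G\setminus G_z$ we have $\chi_y(z)\le\exp(-c\log^2q)$ for an absolute constant $c>0$.

If $y<y'$ both lie in $G$, the monotonicity of $m_y$ gives
$$\zeta(y')-\zeta(y)\ge m_{y'}(y'^2-y^2)/2\ge\sqrt q\,(y'-y)/4.$$
Hence $G_z$ has diameter $o(1)$. There is thus a number $a$ such that, almost everywhere on $G_z$, we have $e^{y^2/2}=(1+o(1))a$ and $\zeta'(y)=(1+o(1))a\sqrt q$. The substitution $w=\zeta(y)$ yields
$$\int_G\chi_y(z)\,dy\le\frac{1+o(1)}{a\sqrt q}\int_{\mathbb R}e^{-(1-o(1))(z-w)^2/(2a^2)}dw+o(q^{-1/2})=(1+o(1))\sqrt{\frac{2\pi}q}.$$
This bound is uniform in $z$. Integrating (5.3) over $G$ and using $\mathbb E(V^+)^{q/2}\le1$ proves (5.2). □

PROOF OF COROLLARY 1. Apply Lemma 1(i) with $\delta=1$ to $W=(1+sZ/t)_+$, multiply by $t$, and let $t\to\infty$. The result is
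$$\mathbb E[sZe^{sZ}]-\mathbb Ee^{sZ}\log\mathbb Ee^{sZ}\le\frac{s^2}2\mathbb E[V^+e^{sZ}].$$
Hence $s^{-1}\log\mathbb Ee^{sZ}$ has derivative at most $c/2$, which gives the first inequality. The second follows from $x_+^q\le(q/(es))^qe^{sx}$ with $s=\sqrt{q/c}$.

For optimality, take $Z=-\sum_iX_i/\sqrt{n\beta}$ with Bernoulli($\beta$) variables, so that $V^+\le1$. As $n\to\infty$ and then $\beta\to0$, $Z-\mathbb EZ$ converges in law to a standard Gaussian $g$. Finally, $\|g_+\|_q^2\sim q/e$. □

PROOF OF COROLLARY 2. By Theorem 1 and the Cauchy–Schwarz inequality, $x=\|(Z-\mathbb EZ)_+\|_q$ satisfies $x^2\le\theta q\|Y\|_q(\mathbb EZ+x)$. Solving for $x$ gives the claim. □

**6. Moments of small order.** For $q\le2$ we argue by duality with a martingale square function, an idea used on the cube in [10].

Let $h$ be a bounded function of $X_1,\dots,X_n$, and let $\sigma$ be an ordering of the coordinates. Let $h_i^\sigma$ be the conditional expectation of $h$ given $X_i$ and the variables preceding it. Put $d_i^\sigma=h_i^\sigma-(h_i^\sigma)_i'$, and let $d_i$ be the average of $d_i^\sigma$ over all orderings. Define
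$$Sh=\Big(\sum_i\mathbb E\big[(d_i)_+^2\mid X_1,\dots,X_n\big]\Big)^{1/2},$$
and define $S^\sigma h$ likewise from the $d_i^\sigma$. The operator $S$ is subadditive. By convexity, $Sh$ is at most the average of the $S^\sigma h$.

Integrating $d_i^\sigma$ in $X_i'$ gives a martingale increment of $h$, and $d_i$ changes sign when $X_i$ and $X_i'$ are exchanged. Therefore
$$\operatorname{Cov}(Z,h)=\sum_i\mathbb E[Zd_i]=\sum_i\mathbb E[(Z-Z_i')_+d_i]\le\mathbb E\big[\sqrt{V^+}\,Sh\big].\tag{6.1}$$

The key estimate is the case $p=3$ of Lemma 5 below. We prove it by Burkholder's method [8], using the function
$$U(x,w)=w^{3/2}-x^3+\tfrac32x(\sqrt w-x)_+^2,\qquad x,w\ge0.$$

LEMMA 4. *Let $Y\ge0$ be bounded, and put $\varphi(s)=\mathbb E(s-Y)_+^2$. Then for every $w\ge0$,*
$$\mathbb EU(Y,w+\varphi(Y))\le U(\mathbb EY,w).$$

The proof is given in Appendix A.2.

LEMMA 5. *Let $h\ge0$ be bounded. Then $\|Sh\|_p\le\|h\|_p$ for $2\le p\le3$, and $\|Sh\|_p\le(\pi/2)^{1-3/p}\|h\|_p$ for $3\le p\le\infty$.*

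PROOF. For $p=2$, we have $\mathbb E(S^\sigma h)^2=\operatorname{Var}(h)\le\mathbb Eh^2$.

For $p=3$, apply Lemma 4 conditionally at each step of the ordering $\sigma$. Take $Y=h_i^\sigma$, and let $w$ be the sum of the earlier terms of $(S^\sigma h)^2$. This gives
$$\mathbb E(S^\sigma h)^3-\mathbb Eh^3\le\mathbb EU(h,(S^\sigma h)^2)\le U(\mathbb Eh,0)\le0.$$

For $p=\infty$, we adapt the semigroup calculation of [3, 11]. Fix a point $x$, and suppose that $0\le h\le1$. Form $Y^\rho$ by keeping each $x_i$ independently with probability $\rho$ and otherwise replacing it by $X_i'$. Generating the ordering from independent uniform times shows that
$$d_i(x,x_i')=\int_0^1\Big(\mathbb E[h(Y^\rho)\mid i\text{ kept}]-\mathbb E[h(Y^\rho)\mid i\text{ replaced},\,X_i'=x_i']\Big)\,d\rho.$$
Let $a_i=a_i(X_i')$ satisfy $\sum_i\mathbb Ea_i^2\le1$. Put $\eta_i=\mathbb Ea_i/\rho$ if $i$ is kept, and $\eta_i=-a_i/(1-\rho)$ otherwise. The $\eta_i$ are independent and centered, with $\mathbb E\eta_i^2\le\mathbb Ea_i^2/(\rho(1-\rho))$. Hence
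$$\sum_i\mathbb E[a_i\,d_i(x,X_i')]=\int_0^1\mathbb E\Big[\big(h(Y^\rho)-\tfrac12\big)\sum_i\eta_i\Big]d\rho\le\int_0^1\frac{d\rho}{2\sqrt{\rho(1-\rho)}}=\frac\pi2.$$
Taking the supremum over the $a_i$ gives $Sh\le\pi/2$.

It remains to interpolate, using only nonnegative functions, in the manner of Peetre [14]. For $2<p<3$, put $k_s(x)=\min_{0\le u\le x}\{u^2+s(x-u)^3\}$, which is nondecreasing in $x$. Split $h=h_1+h_2$, where $h_1$ is the minimizing $u$ for $x=h$. Subadditivity gives
$$\mathbb Ek_s(Sh)\le\mathbb E(Sh_1)^2+s\,\mathbb E(Sh_2)^3\le\mathbb Eh_1^2+s\,\mathbb Eh_2^3=\mathbb Ek_s(h).$$
Since $k_s(x)=x^2k_{sx}(1)$ and $k_s(1)\le\min(1,s)$, the integral $\int_0^\infty k_s(x)s^{1-p}ds$ is a finite positive multiple of $x^p$. This proves the first bound.

For $3<p<\infty$, the splitting $h=h\wedge s+(h-s)_+$ gives $\mathbb E(Sh-\pi s/2)_+^3\le\mathbb E(h-s)_+^3$. Integrating against $s^{p-4}ds$ proves the second bound. □

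PROOF OF THEOREM 3. Let $p$ be the exponent conjugate to $q\in[1,2]$. The norm $\|(Z-\mathbb EZ)_+\|_q$ is the supremum of $\operatorname{Cov}(Z,h)$ over bounded $h\ge0$ with $\|h\|_p\le1$. The upper bounds therefore follow from (6.1), Hölder's inequality and Lemma 5, since $1-3/p=3/q-2$.

If $n=1$ and $Z$ is Bernoulli($\beta$), then $\mathbb E(Z-\mathbb EZ)_+^q=\beta(1-\beta)^q$ and $\mathbb E(V^+)^{q/2}=\beta(1-\beta)^{q/2}$. Letting $\beta\to0$ gives $C_q\ge1$.

Finally, let $q\ge3$. Take Bernoulli($\varepsilon/n$) variables and $Z=f(\sum_iX_i)$, where $f(0)=0$, $f(1)=1$ and $f(k)=5/2$ for $k\ge2$. As $n\to\infty$, the sum converges in law to a Poisson($\varepsilon$) variable $N$, and $V^+$ to $N(f(N)-f(N-1))^2$. In this limit,
$$\mathbb E(Z-\mathbb EZ)_+^q-\mathbb E(V^+)^{q/2}=\frac{q\varepsilon^2}2\Big(\int_{3/\sqrt2}^{5/2}x^{q-1}dx-2\Big)+O(\varepsilon^3).$$
The integral increases with $q$ and exceeds $2.02$ at $q=3$. Hence $C_q>1$. □

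## APPENDIX

**A.1. End of the proof of Lemma 2.** Let $q\ge9/2$ and $v\le2/q$. Write $\ell=\ell(v)$, and suppose that $2\lambda>(q-1/2)\ell$.

Put $t=q-1/2$ and $\delta=2/t\le1/2$. By convexity, $\Lambda(t)=-(\lambda+\omega)/2$ for some $\omega\ge0$. Inequality (4.1) with $r=1/2$ gives $2\omega<(1/2-2/q)\ell$. Consequently,
$$2q\lambda-2(q-1)\omega>(q^2-q+5/2-2/q)\,\ell.\tag{A.1}$$

Convexity on $[q-1,t]$ also gives
$$\Lambda(t-r)\le\Lambda(t)-r(\lambda-\omega),\qquad0\le r\le1/2.\tag{A.2}$$
By Hölder's inequality, $\mathbb E[V^+W^{t-2}]\le(\mathbb EW^\tau)^{1-2/q}$, where $\tau=t-1/(q-2)$. Lemma 1(i), divided by $\mathbb EW^t$, therefore yields
$$1-\exp\Big(\frac t{t-\delta}\Lambda(t-\delta)-\Lambda(t)\Big)\le v\exp\Big(\Big(1-\frac2q\Big)\Lambda(\tau)-\Lambda(t)\Big).$$
By (A.2), the exponent on the left is at most $-(2q\lambda-2(q-1)\omega)/(t^2-2)$, and the exponent on the right is at most $2\omega/q$.

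Since $v\le4/9$, we have $\ell\le4v/3\le8/(3q)$. Hence $2\omega/q\le4/(3q^2)$ and $ve^{2\omega/q}<1/2$. On $(0,1/2]$ we have $x\ell'(x)\le2\ell(x)$, so
$$\ell(ve^{2\omega/q})\le e^{8/(3q^2)}\ell\le(1+3/q^2)\,\ell.$$
As $t^2-2=q^2-q-7/4$, we conclude that
$$2q\lambda-2(q-1)\omega\le(t^2-2)\,\ell(ve^{2\omega/q})\le(q^2-q+5/4)\,\ell.$$
This contradicts (A.1). □

**A.2. Proof of Lemma 4.** The function $U$ is continuously differentiable, with
$$U_x(x,\tau^2)=\tfrac32(\tau-x)_+^2-3x\max(x,\tau),\qquad2U_w(s,r^2)=3r+\frac{3s(r-s)_+}r.$$
As in Lemma 1, we truncate. The function
$$s\mapsto\mathbb EU\big(Y\wedge s,\,w+\varphi(Y\wedge s)\big)-U(\mathbb E[Y\wedge s],w)$$
is absolutely continuous and vanishes at $0$. We show that it is nonincreasing.

Put $y=\mathbb E(s-Y)_+$, $x=s-y$, $\tau=\sqrt w$ and $r=\sqrt{w+\varphi(s)}$. Then $\varphi'(s)=2y$, and $\varphi(s)\le sy$ because $Y\ge0$. Almost everywhere, the derivative of the function above is $\mathbb P\{Y>s\}\,\Delta$, where
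$$\Delta=U_x(s,r^2)+2yU_w(s,r^2)-U_x(x,\tau^2).$$

If $r\le s$, the first two terms sum to $-3s^2+3yr\le-3sx$. Since $\max(x,\tau)\le s$, this is at most $U_x(x,\tau^2)$, and $\Delta\le0$.

If $r>s$, then $\tau^2>s^2-sy\ge x^2$. Expanding and using $r-\tau=\varphi(s)/(r+\tau)$, we get
$$\Delta=\varphi(s)\Big(\frac32-\frac{6x}{r+\tau}\Big)-\frac32y^2-\frac{3y(r-s)^2}r.$$
The bracket is at most $3/2-3x/r$, so $\Delta\le0$ when $r\le2x$. When $r>2x$, the bound $\varphi(s)\le sy$ gives
$$\Delta\le\frac{3y}{2r}\big[x(r-2s)-2(r-s)^2\big].$$
This is nonpositive, because $x(r-2s)\le s(r-2s)_+\le(r-s)^2$. □
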